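# Resonance cascades and the breakdown of the exponential law for near-integrable tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large the splitting of a tunneling doublet can become when many resonances act together. For the kicked Harper model, and for any other torus map with suitable EBK quasi-modes, we prove that an analytic perturbation which vanishes in the classical limit raises the splitting above $\exp[-C/(\hbar\ln\hbar^{-1})]$. For a fixed, Baire-generic analytic perturbation, the same happens at the bottom of the well for infinitely many $\hbar$. Resonances can thus cancel the entire tunneling action, and generic analytic near-integrable systems obey no bound of the form $e^{-c/\hbar}$. The proof uses no expansion in the resonant couplings.

---

Tunneling is commonly identified with quantities that are exponentially small in $1/\hbar$. For the ground doublet of a double well this is a theorem: $-\hbar\ln\Delta E$ tends to the instanton action [1]. When the wells are separated by invariant tori rather than by an energy barrier [2], much less is established. For analytic Schrödinger operators, quasi-modes on Kolmogorov-Arnold-Moser (KAM) tori can be constructed with errors $\exp(-c\hbar^{-1/s})$, $s>1$ [3]. This leaves open whether the splittings follow an exponential law.

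Brodier, Schlagheck, and Ullmo showed that nonlinear resonances change the splittings considerably even close to integrability [4]. Their mechanism combines near-degeneracies of quasi-energies [5] with the couplings induced by island chains, so that the state leaves its well in a series of hops. The theory has since been refined, carried over to mixed systems [6], and expressed through complex paths [7]. Multilevel crossings [8] and couplings across the separatrix [9] have been examined numerically; see [10] for a recent review. These works account for peaks and plateaus over a finite range of $\hbar$. They do not control the limit $\hbar\to0$, in which the number of hops grows without bound. In particular, they do not tell how much of the tunneling action can be removed when all hops are resonant at once.

Here we prove that all of it can be removed. The hopping picture of [4] is thereby carried to a number of steps of order $\ln(1/\hbar)$, and the departure from exponential decay found there becomes a failure of every exponential bound. To our knowledge, no such lower bound on tunneling through KAM tori was known for analytic systems. The nearest analogue is provided by the "necklace" states of disordered wires, where a rare chain of degenerate sites dominates the transmission [11].

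We use the setting of [4]. Let $\hbar=2\pi/N$, and let $\mathcal H_\pm$ be the spaces of wave functions $u_j=u(\hbar j)$ with $u_{j+N}=\pm u_j$, the norm being taken over one period. Their orthogonal sum $\mathcal H$ describes two adjacent cells. The operators $Z=e^{i\hat q}$ and $X=e^{i\hat p}$ act as $(Zu)_j=e^{i\hbar j}u_j$ and $(Xu)_j=u_{j+1}$. The kicked Harper propagator [12] is

$$U_0=e^{-i\tau\cos\hat p/\hbar}\,e^{-i\tau\cos\hat q/\hbar}.$$

For an eigenstate in $\mathcal H_+$, we denote by $\Delta\varphi$ the distance from its eigenphase to the nearest eigenphase in $\mathcal H_-$. A lower bound on $\Delta\varphi$ therefore holds however the doublets are paired.

For a real function $f=\sum f_{kl}e^{i(kq+lp)}$ of $z=(q,p)$, we set

$$\|f\|_\sigma=\sum|f_{kl}|\,e^{\sigma(|k|+|l|)},\qquad \hat f=\sum f_{kl}\,e^{i\pi kl/N}Z^kX^l .\tag{1}$$

Finiteness of $\|f\|_\sigma$ implies analyticity in a strip of width $\sigma>0$. A *pulse* is a Hamiltonian $W(z,t)$, $0\le t\le1$, of finite size $\|W\|=\int_0^1\|W(t)\|_\sigma\,dt$. If it is applied once per period, a map $U$ becomes $V_WU$, where $V_W$ is the propagator of the pulse. The symmetry between the two cells is preserved.

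To locate states in phase space, we fix a real, smooth, nonzero function $\chi_0$ supported in $(-1,1)$ and take $\chi(j)\propto\chi_0(j/\sqrt N)$ with $\sum\chi(j)^2=1$. For $x=(a,b)\in\mathbb Z^2$ and $u\in\mathcal H_\pm$, let

$$\tilde u(x)=\sum_{j\in\mathbb Z}\chi(j-a)\,e^{-i\hbar bj}u_j,\qquad \langle f\rangle_u=\frac1N\sum_{x\in\Lambda}f(\hbar x)\,|\tilde u(x)|^2,\tag{2}$$

with $\Lambda=\{0,\dots,N-1\}^2$. This is a Husimi-type average. One has $|\tilde u|\le\|u\|$ and, by Parseval's identity, $\langle1\rangle_u=\|u\|^2$. The function $\tilde u$ is $N$-periodic in $b$ and acquires the sign $\pm$ under $a\to a+N$.

Let $\Gamma$ be a point or a smooth simple closed curve, and let $d(z)$ be the distance to it. We need a function $g_0$ with

$$\|g_0\|_\sigma<\infty,\qquad c\,d^2\le g_0\le C\,d^2 .\tag{3}$$

For a point $z_*$, we take $g_0=s(z-z_*)$ with $s(z)=\sin^2(q/2)+\sin^2(p/2)$, and $\sigma$ is arbitrary. For an analytic curve, Cartan's theorem provides finitely many global analytic functions that generate its ideal at every point [13]. The sum of their squares satisfies (3) for small $\sigma$.

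The only dynamical input is a normalized quasi-mode $\psi_0\in\mathcal H_+$ on $\Gamma$ such that, for a fixed integer $K\ge10$,

$$\|(U-e^{i\alpha})\psi_0\|\le N^{-K},\qquad\langle d^{4K}\rangle_{\psi_0}\le N^{1-2K}.\tag{4}$$

For a Diophantine invariant curve, this is the usual Einstein-Brillouin-Keller (EBK) construction to high order [3,14], from which [4] also starts. For an elliptic fixed point we derive it below.

**Statement A.** *Assume (3). There are constants $m_0$ and $C$ such that the following holds for all large $N$, all integers $m_0\le m\le\ln^2N$, and every unitary $U$ that preserves $\mathcal H_\pm$ and satisfies (4). There is a pulse of size*

$$\|W\|\le C\hbar\,m^{2K+4}e^{2\sigma(K+2)m}\tag{5}$$

*for which $V_WU$ has a normalized eigenstate $\psi\in\mathcal H_+$ with*

$$\langle d^2\rangle_\psi\le CN^{-1+2/K},\qquad\|(U-e^{i\alpha})\psi\|\le N^{2-K/2},\tag{6}$$

*whose eigenphase is farther than $e^{-CN/m}$ from all the other $2N-1$ eigenphases. In particular, $m=\lfloor\ln N/(5\sigma(K+2))\rfloor$ gives $\|W\|\le N^{-1/2}$ and*

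$$\Delta\varphi>\exp(-C'N/\ln N).\tag{7}$$

By (6), $\psi$ lies on $\Gamma$ and is still a quasi-mode of the unperturbed map, with the same EBK eigenphase. Moreover, the classical limit is unchanged. Taking $m$ large and fixed shows that terms of order $\hbar$ in the Hamiltonian already make the tunneling action as small as one likes.

In Statement A the pulse depends on $N$. The effect also occurs in a single classical system. For $0<\tau<2$, the origin is an elliptic fixed point of the kicked Harper map, since the monodromy matrix has trace $2-\tau^2$. By the implicit function theorem, it continues to an elliptic fixed point $z_W$ for all pulses in some open ball $\mathcal B$ around $W=0$, and $z_W$ is Lipschitz in $W$.

**Statement B.** *Let $0<\tau<2$ and $\sigma>0$. There is a dense $G_\delta$ set of pulses $W\in\mathcal B$ for which, at infinitely many $N$, the map $V_WU_0$ has an eigenstate in $\mathcal H_+$ with $\langle|z-z_W|^2\rangle<N^{-3/4}$ and a splitting that obeys (7). The constant $C'$ depends only on $\sigma$.*

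These splittings correspond to an actual transfer of probability. Let $\psi$ have eigenphase $\varphi$, and let $\psi^-\in\mathcal H_-$ coincide with $\psi$ on the cell centered on the well. Then $(\psi\pm\psi^-)/\sqrt2$ are copies of the same state in the two wells. The transition amplitude between them after $t$ periods is $\frac12[e^{it\varphi}-\langle\psi^-|(V_WU)^t|\psi^-\rangle]$. Multiply it by $e^{-it\varphi}$ and average over $0\le t<t_*$. The second term in the bracket then has modulus at most $\pi/(t_*\Delta\varphi)$. Hence the transition probability exceeds $1/5$ at some time below $\lceil10\pi/\Delta\varphi\rceil$.

The origin of (7) is simple to describe. Divide the path between the wells into $m$ hops, each with amplitude $e^{-cN/m}$. Off resonance the amplitudes multiply to $e^{-cN}$, as in the iterated formula of [4]. If all intermediate levels are degenerate, they form a band whose width is set by a single hop. Since eigenphases are defined modulo $2\pi$, aligning them requires energy shifts of order $\hbar$ only. Producing $m$ independent shifts with an analytic function costs a factor $e^{Cm}$, which is affordable up to $m\sim\ln N$.

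This picture is not a proof, because the intermediate states of a nonintegrable map and their couplings are unknown. We shall therefore obtain the alignment from a maximum principle, and the coupling from an operator built out of the resulting eigenstate. In the proof of Statement A, $c$ and $C$ denote positive constants that depend only on $K,\sigma,\Gamma,g_0,\chi_0$, and $N$ is large.

We first relate (2) to (1). In both sectors the product $\bar u_ju_{j+l}$ is $N$-periodic in $j$. Expanding it in a discrete Fourier series gives, for $x=(a,b)$ and $y=(a',b')$,

$$\overline{\tilde u(x)}\,\tilde u(y)=\sum_{l\in\mathbb Z}\ \sum_{-N/2<k\le N/2}c_{kl}\,\langle u|Z^kX^l|u\rangle,$$

$$c_{kl}=\frac1N\sum_j\chi(j-a)\,\chi(j+l-a')\,e^{i\hbar[(b-b'-k)j-b'l]}.\tag{8}$$

The coefficients are the same in $\mathcal H_+$ and $\mathcal H_-$. They are bounded by $1/N$ and vanish for $|l-a'+a|\ge2\sqrt N$. Summation by parts yields, for every $r$,

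$$|c_{kl}|\le C_r\left[\sqrt N/\mathrm{dist}(k-b+b',N\mathbb Z)\right]^r.\tag{9}$$

For real $f$, define the Hermitian operator $T(f)$ in each sector by $\langle u|T(f)|u\rangle=\langle f\rangle_u$. It is the compression of a multiplication operator, so that

$$\|T(f)u\|^2\le\langle f^2\rangle_u,\qquad \mathrm{tr}_{\mathcal H_+}T(f)=N\bar f,\qquad\bar f=N^{-2}\sum_{x\in\Lambda}f(\hbar x).\tag{10}$$

For $x=y$, Eq. (8) gives $c_{kl}=N^{-1}\nu_{kl}\,e^{-i\hbar(ka+lb)}$, where $\nu_{kl}$ is independent of $x$ and $|\nu_{kl}|\le1$. The coefficient of $Z^kX^l$ in $T(f)$ is thus $\nu_{kl}$ times the sum of the $f_{k'l'}$ with $(k',l')\equiv(k,l)$ modulo $N$. Each $(k,l)$ that occurs is a shortest member of its class. Taking the real part of the symbol, we conclude that $T(f)$ is the quantization (1) of a real function of norm at most $\|f\|_\sigma$.

Next we choose the functions that will shift the levels. Put $g=g_0^K$, and let $z_1,\dots,z_M$ be a maximal $1/m$-separated set in $\{d\ge1/m\}$. For $m\ge m_0$, we have $M\le Cm^2$, and every point of the torus is within $2/m$ of some $z_i$. Let $\Phi(t)=[\sin(mt/2)/(m\sin(t/2))]^2$ be the Fejér kernel and $J(w)=[\Phi(w_1)\Phi(w_2)]^{K+2}$. We define

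$$f_i(z_i+w)=g(z_i+w)\,J(w)\left[A^2m^{-2}-s(w)\right],\qquad f_0=g,\tag{11}$$

with a constant $A\ge1$ to be fixed and $m_0\ge20A$. Test functions of this type are used to bound the gaps between quadrature nodes [15].

The Fourier coefficients of $\Phi$ are nonnegative, sum to one, and have degree below $m$. It follows that

$$|f_i|\le2g,\qquad\|f_i\|_\sigma\le Ce^{2\sigma(K+2)m}.\tag{12}$$

For $i\ge1$, the function $f_i$ can be positive only within the distance $\pi A/m$ of $z_i$.

Its mean is nevertheless positive. For $|w|\le1/(2m)$ we have $gJ\ge c\,g(z_i)$. For all $w\in[-\pi,\pi]^2$ we have $g(z_i+w)\le Cg(z_i)(1+m|w|)^{2K}$ and $\Phi(w_\nu)\le C(1+m|w_\nu|)^{-2}$. Hence

$$\int gJ\ge c\,g(z_i)\,m^{-2},\qquad\int gJs\le C\,g(z_i)\,m^{-4},$$

with constants independent of $A$. For $A$ large enough this gives $\int f_i\ge g(z_i)m^{-4}$. Riemann sums differ from these integrals by $O(m/N)$, so that

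$$\bar f_i\ge\mu:=c\,m^{-2K-4},\qquad i=0,\dots,M.\tag{13}$$

We write $F_i=T(f_i)$.

We now turn to the alignment of the levels. Multiplying $U$ by a phase, we may assume $\alpha=0$. We set

$$\delta=N^{1-K},\qquad\kappa=N\delta .$$

For a unitary $V$ on $\mathcal H_+$, list the eigenphases increasingly on the real line, with multiplicity, so that $\varphi_{n+N}=\varphi_n+2\pi$. The running mean $\bar\varphi_n=N^{-1}\sum_{r=0}^{N-1}\varphi_{n+r}$ lies in $[\varphi_n,\varphi_n+2\pi]$ and satisfies $\bar\varphi_n-\bar\varphi_{n-1}=2\pi/N$. Consider

$$S(V)=\max_n\left[\min(\varphi_n,\delta)-\kappa\bar\varphi_n\right].\tag{14}$$

The bracket tends to $-\infty$ as $n\to\pm\infty$, so $S$ is well defined and continuous. Using $\bar\varphi_n\ge\varphi_n$ for the upper bound, and an index with $\delta\le\varphi_n<\delta+2\pi$ for the lower one, we find

$$(1-\kappa)\delta-4\pi\kappa\le S\le(1-\kappa)\delta.\tag{15}$$

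Form all finite products $P=e^{it_rF_{i_r}}\cdots e^{it_1F_{i_1}}$ on $\mathcal H$, and assign to each the length $\ell=\sum|t_\nu|$. On the closure of the set of pairs $(P,\ell)$, we maximize

$$S(PU|_{\mathcal H_+})-\tfrac12\kappa\mu\ell .\tag{16}$$

The penalty term follows Ekeland's variational principle [16]. Comparisons between the velocity of a torus level and the mean level velocity appear in [17], and a gradient argument for delocalizing lattice eigenvectors appears in [18]. By (15) and compactness of the unitary group, the maximum is attained. Comparison with $P=1$ shows that $\ell\le8\pi/\mu$. From here on, $(P,\ell)$ denotes a maximizer.

Telescoping the products gives

$$\|(P^{\pm1}-1)u\|\le\ell\,\max_i\|F_iu\|\le2\ell\,\langle g^2\rangle_u^{1/2},\tag{17}$$

where we used (10) and (12). With (4), this yields $\|(PU-1)\psi_0\|\le N^{-K}+C\mu^{-1}N^{1/2-K}<\delta/2$. Hence $PU$ has an eigenphase in $(-\delta,\delta)$ on $\mathcal H_+$.

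Let $n$ realize the maximum in (14). If $\varphi_n\ge\delta$, the eigenphase just found forces $\varphi_{n-1}>-\delta$. Replacing $n$ by $n-1$ would then increase the bracket by more than $-2\delta+2\pi\kappa/N>0$, which is impossible. Therefore $\varphi_n<\delta$. Since $(1-\kappa)\varphi_n\ge S\ge-4\pi\kappa$, we also have $|\varphi_n|\le C\kappa$. Let $E\subset\mathcal H_+$ be the corresponding eigenspace, which may be degenerate.

Replace $(P,\ell)$ by $(e^{itF_i}P,\ell+|t|)$ and follow the eigenphases continuously. The sum of $N$ consecutive eigenphases is a branch of the argument of the determinant, so $\bar\varphi_n$ changes by exactly $t\bar f_i$. For small $t$, maximality of (16) gives

$$\varphi_n(t)-\varphi_n(0)\le\kappa t\bar f_i+\tfrac12\kappa\mu|t|.\tag{18}$$

The eigenphases of an analytic unitary family form analytic branches, and their slopes are the eigenvalues of the generator compressed to the eigenspace [19]. Each one-sided derivative of $\varphi_n(t)$ at $t=0$ therefore equals $\langle f_i\rangle_v$ for some normalized $v\in E$. We take $t\to0^+$ in (18) for $i=0$, and $t\to0^-$ for $i\ge1$. With (13), this produces normalized vectors $v_0,\dots,v_M\in E$ such that

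$$\langle g\rangle_{v_0}\le C\kappa,\qquad\langle f_i\rangle_{v_i}\ge\tfrac12\kappa\mu\quad(i\ge1).\tag{19}$$

The first inequality places $v_0$ on $\Gamma$. By (3) and Jensen's inequality, $\langle d^2\rangle_{v_0}\le C\kappa^{1/K}$. From $Uv_0=e^{i\varphi_n}P^{-1}v_0$ and (17), we also obtain $\|(U-1)v_0\|\le C\mu^{-1}\sqrt\kappa$. Consequently, every normalized vector within $CMN^{-K}$ of $v_0$ satisfies (6).

The other inequalities in (19) show that $E$ reaches every part of phase space. As $f_i$ is bounded and positive only near $z_i$, there is a lattice point $x_i$ with $|\hbar x_i-z_i|\le\pi A/m$ and $|\tilde v_i(x_i)|^2\ge c\kappa\mu/N\ge N^{-K}$.

Consider $v_0+\sum_{i\ge1}\xi_iv_i$, with the $\xi_i$ independent and uniform in the complex disk of radius $N^{-K}$. Put $\beta=N^{-2K}$. For each $i$, the transform (2) of this vector at $x_i$ has modulus below $2\beta$ with probability at most $4N^{-K}$. Since $4MN^{-K}<1$, some choice avoids all these events. After normalization we have an eigenstate $\psi_1\in E$ with

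$$\|\psi_1-v_0\|\le2MN^{-K},\qquad|\tilde\psi_1(x_i)|\ge\beta\quad(i=1,\dots,M).\tag{20}$$

Call $x\in\mathbb Z^2$ an *anchor* if $|\tilde\psi_1(x)|\ge\beta$. Then every lattice point is within $\rho=\lceil AN/m\rceil$ of an anchor, in the maximum norm.

It remains to provide the coupling. Let $D=2\rho+1$, and define a nonnegative operator $Q$ in each sector by

$$\langle u|Q|u\rangle=\sum_{x\in\Lambda}\ \sum_{|y-x|_\infty\le D}\left|\tilde\psi_1(y)\,\tilde u(x)-\tilde\psi_1(x)\,\tilde u(y)\right|^2.\tag{21}$$

This is a parent Hamiltonian for $\psi_1$ in the sense of [20]: it is a sum of short-range positive terms, each of which annihilates $\psi_1$. Clearly $\|Q\|\le4N^4$. We claim that

$$Q\ge\gamma:=\beta^4/(16N^3)\quad\text{on the orthogonal complement of }\psi_1\text{ in }\mathcal H.\tag{22}$$

To see this, we propagate relative phases along a graph, as is done in phase retrieval [21]. Let $u\in\mathcal H_\pm$ and $\epsilon^2=\langle u|Q|u\rangle$. The terms of (21) are invariant under common translations of $x$ and $y$ by $N\mathbb Z^2$. The term of any pair at distance at most $D$ is therefore bounded by $\epsilon^2$. In particular, the ratio $\tilde u/\tilde\psi_1$ differs by at most $\epsilon/\beta^2$ between two anchors at distance at most $D$.

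Fix an anchor $x_0\in\Lambda$, and let $\lambda$ be the value of this ratio there. Any point $y$ of the doubled cell $[0,2N)\times[0,N)$ is joined to $x_0$ by at most $3N$ unit steps. Attach to each vertex of this path an anchor within distance $\rho$, starting with $x_0$ itself. Consecutive anchors are at most $D$ apart, so the ratio at the last one is within $3N\epsilon/\beta^2$ of $\lambda$. The term of (21) that links this last anchor to $y$ then gives

$$|\tilde u(y)-\lambda\tilde\psi_1(y)|\le3N\epsilon/\beta^2+\epsilon/\beta\le4N\epsilon/\beta^2.\tag{23}$$

For $u\in\mathcal H_+$, Parseval's identity turns (23) into $\|u-\lambda\psi_1\|^2\le\epsilon^2/\gamma$. For $u\in\mathcal H_-$, we compare (23) at $y$ and at $y+(N,0)$, where $\tilde u$ changes sign and $\tilde\psi_1$ does not. This gives $|\tilde u(y)|\le4N\epsilon/\beta^2$ on $\Lambda$, and hence $\|u\|^2\le\epsilon^2/\gamma$. The claim (22) follows.

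Although $Q$ distinguishes the two boundary conditions, it essentially contains harmonics only up to order $N/m$. Indeed, (8) gives $Q=\sum Q_{kl}Z^kX^l$ with $|Q_{kl}|\le4N^3$, and $Q_{kl}=0$ for $|l|>2D$. By (9), the terms with $|k|>2D$ sum to $O(N^{-r})$ for every $r$, because $\sqrt N/D\le m/\sqrt N$. Dropping them and taking the Hermitian part, we obtain a real trigonometric polynomial $L$ with

$$\|L\|_\sigma\le4N^5e^{4\sigma D},\qquad\|\hat L-Q\|=O(N^{-r})\quad\text{for every }r.\tag{24}$$

Consider now $e^{i\eta Q}PU$ for $0\le\eta\le\eta_0:=N^{-6}e^{-4\sigma D}$. The state $\psi_1$ remains an eigenstate, with constant eigenphase $\varphi_n$. By (22), the other $2N-1$ eigenphase branches all increase, with velocities between $\gamma$ and $4N^4$, and none completes a turn. Set

$$\Delta=\frac{\gamma\eta_0}{8N}=\frac{N^{-8K-10}}{128}\,e^{-4\sigma D}\ge e^{-CN/m}.\tag{25}$$

Each branch stays within $2\Delta$ of $\varphi_n$ on a set of $\eta$ of measure at most $4\Delta/\gamma=\eta_0/(2N)$. These $2N-1$ sets cannot cover $[0,\eta_0]$. For some $\eta$, the eigenphase $\varphi_n$ is thus farther than $2\Delta$ from all others.

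Finally, we replace $Q$ by $\hat L$, and $P$ by a finite product of length at most $8\pi/\mu+1$. The ratio $\eta_0/\Delta$ is a power of $N$ up to a constant. By (24), the total change of the operator can therefore be kept below $\Delta N^{-K}$. The isolated eigenphase survives with a gap larger than $\Delta$, and its eigenvector $\psi\in\mathcal H_+$ is within $CN^{-K}$ of $\psi_1$. By (20), $\psi$ satisfies (6). The operator $e^{i\eta\hat L}P$ is the propagator of a piecewise constant pulse of size at most

$$\hbar\left[(8\pi/\mu+1)\max_i\|f_i\|_\sigma+\eta_0\|L\|_\sigma\right].$$

With (12), (13), and (24), this gives (5) and completes the proof of Statement A.

Statement B follows by a category argument, of the kind used for the kicked rotor in [22]. Note first that pulses can be appended to one another. If $W$ is run faster during $[0,1-h]$ and $W'$ during $[1-h,1]$, the propagator is exactly $V_{W'}V_W$. The distance of this combined pulse from $W$ tends to $\|W'\|$ as $h\to0$.

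Piecewise constant pulses are dense in $\mathcal B$. Appending a weak multiple of $s(z-z_W)$ preserves the fixed point and multiplies the monodromy matrix $\mathcal M$ by a small rotation. The trace of the product is a nonconstant sinusoidal function of the rotation angle. Hence the piecewise constant pulses whose stability angle is an irrational multiple of $\pi$ are also dense.

For such a pulse, $U=V_WU_0$ satisfies (4) with $\Gamma=\{z_W\}$. To verify this, take a wave packet of width $\sqrt\hbar$ on the line that follows the periodic orbit, and expand the Hamiltonian about the orbit [23]. To any order, one period acts on the rescaled profile, up to a phase, as

$$\hat{\mathcal M}\,(1+\hbar^{1/2}R_1+\hbar R_2+\cdots).$$

Here $\hat{\mathcal M}$ is the quantized linear map, and the $R_r$ are polynomials in the rescaled position and momentum. The Hermite-Gauss eigenfunctions of $\hat{\mathcal M}$ have distinct eigenvalues, and each $R_r$ maps them to finite linear combinations. Nondegenerate perturbation theory can therefore be carried out to any order.

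The truncated packet solves the Schrödinger equation and reproduces itself after one period, up to a factor, with errors of any prescribed order in $\hbar$ in every Schwartz seminorm of the profile. Sampling at $q=\hbar j$ and summing over translations by $2\pi$ commutes with $Z$ and $X$. Duhamel's formula in $\mathcal H_+$ then gives the first part of (4). The second part holds because the transform (2) of the sampled packet decays faster than any power of $\sqrt N\,d$.

Now fix $K=10$. The constant $C'$ in (7) is the same for all points $\Gamma$, since the functions $g_0$ are translates of one another. Let $\mathcal O_N$ be the set of $W\in\mathcal B$ for which $V_WU_0$ has an eigenstate in $\mathcal H_+$ with $\langle|z-z_W|^2\rangle<N^{-3/4}$, whose eigenphase is farther than $\exp(-C'N/\ln N)$ from all others. This set is open.

Take $W$ in the dense set constructed above and append the pulse of Statement A. This changes $W$, and hence $z_W$, by $O(N^{-1/2})$. By (6), the mean square distance of the eigenstate from the new fixed point is $O(N^{-4/5})$. For large $N$ the new pulse therefore belongs to $\mathcal O_N$. Thus $\bigcup_{N\ge N_1}\mathcal O_N$ is open and dense for every $N_1$, and Baire's theorem yields Statement B.

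In summary, the two ingredients of resonance-assisted tunneling, near-degeneracy and resonant coupling, can together remove the whole tunneling action. The splitting then exceeds any exponentially small value $e^{-c/\hbar}$, such as that of an integrable approximation, by a factor $e^{(c-o(1))/\hbar}$. For generic analytic perturbations of the kicked Harper map, $-\hbar\ln\Delta\varphi$ tends to zero along a sequence of $\hbar$ for states at the bottom of the well. No theory can therefore assign to these systems a positive tunneling action that holds for all small $\hbar$.

Our results concern the height of the resonant peaks, and they do not replace the formula of [4] for typical values of $\hbar$. Genericity is meant in the sense of Baire, not of measure, and we have not shown that the unperturbed kicked Harper map itself attains (7). It also remains open whether Statement B extends to states on a prescribed KAM curve, and whether the factor $\ln N$ is the largest gain that analyticity allows.

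---

[1] B. Simon, Ann. Math. **120**, 89 (1984).

[2] M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).

[3] G. Popov, Ann. Henri Poincaré **1**, 223 and 249 (2000).

[4] O. Brodier, P. Schlagheck, and D. Ullmo, Phys. Rev. Lett. **87**, 064101 (2001); Ann. Phys. (N.Y.) **300**, 88 (2002).

[5] L. Bonci, A. Farusi, P. Grigolini, and R. Roncaglia, Phys. Rev. E **58**, 5689 (1998).

[6] C. Eltschka and P. Schlagheck, Phys. Rev. Lett. **94**, 014101 (2005); S. Löck, A. Bäcker, R. Ketzmerick, and P. Schlagheck, *ibid.* **104**, 114101 (2010); P. Schlagheck, A. Mouchet, and D. Ullmo, arXiv:1105.5362.

[7] F. Fritzsch, A. Bäcker, R. Ketzmerick, and N. Mertig, Phys. Rev. E **95**, 020202(R) (2017).

[8] A. Mouchet, C. Eltschka, and P. Schlagheck, Phys. Rev. E **74**, 026211 (2006).

[9] Y. Hanada, A. Shudo, and K. S. Ikeda, Phys. Rev. E **91**, 042913 (2015); Y. Hanada, K. S. Ikeda, and A. Shudo, arXiv:2402.10219.

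[10] A. Shudo, arXiv:2604.12926.

[11] I. M. Lifshitz and V. Ya. Kirpichenkov, Sov. Phys. JETP **50**, 499 (1979); J. B. Pendry, J. Phys. C **20**, 733 (1987).

[12] P. Leboeuf, J. Kurchan, M. Feingold, and D. P. Arovas, Phys. Rev. Lett. **65**, 3076 (1990).

[13] H. Cartan, Bull. Soc. Math. France **85**, 77 (1957).

[14] Y. Colin de Verdière, Invent. Math. **43**, 15 (1977); V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, Berlin, 1993).

[15] V. A. Yudin, Discrete Math. Appl. **5** (1995).

[16] I. Ekeland, J. Math. Anal. Appl. **47**, 324 (1974).

[17] S. Gomes, arXiv:1811.07718.

[18] A. Ulliana, arXiv:2607.26538, Sec. 3.7.

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. II.

[20] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987).

[21] B. Alexeev, A. S. Bandeira, M. Fickus, and D. G. Mixon, SIAM J. Imaging Sci. **7**, 35 (2014).

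[22] G. Casati and I. Guarneri, Commun. Math. Phys. **95**, 121 (1984).

[23] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).
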